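\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\op}{\mathrm{op}}
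\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{Completeness of induced cotorsion pairs for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian categories; complete cotorsion pairs; quiver representations; rooted quivers.}
\subjclass[2020]{18E10, 18G25, 16G20}

\begin{abstract}
Holm and J{\o}rgensen associated to a cotorsion pair $(\cA,\cB)$ in an abelian category $\cM$ four cotorsion pairs in the category $\Rep(Q,\cM)$ of representations of a quiver $Q$, and asked whether these inherit completeness. This is known under rootedness assumptions on $Q$. We answer the question for every quiver. For hereditary $(\cA,\cB)$, the pair $(\Phi(\cA),\Phi(\cA)^\perp)$ inherits completeness for a class of quivers which contains all left rooted quivers and all finite quivers, with or without oriented cycles. We show that this class cannot be enlarged. In the non-hereditary case, and for the pair $({}^\perp\Rep(Q,\cB),\Rep(Q,\cB))$, completeness is always inherited if and only if $Q$ is left rooted. Dual statements hold for the other two pairs.
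\end{abstract}

\maketitle

\section{Introduction}

This paper is about lifting cotorsion pairs from an abelian category $\cM$ to the category $\Rep(Q,\cM)$ of $\cM$-valued representations of a quiver $Q$. Our aim is to find out how much of the theory survives when $Q$ is not rooted, for instance when it has an oriented cycle.

We need some notation. For a representation $X$ and a vertex $i$, the arrows ending in $i$ define a morphism $\varphi_i^X\colon\bigoplus_{a\colon j\to i}X(j)\to X(i)$. For a class $\cC$ of objects in $\cM$, let $\Rep(Q,\cC)$ be the class of representations with values in $\cC$, and put
\[
\Phi(\cC)=\{X \mid \varphi_i^X \text{ is monic and } \Coker\varphi_i^X\in\cC \text{ for every vertex } i\}.
\]
The class $\Psi(\cC)$ is defined dually. Consider the following hypothesis.
\begin{itemize}
\item[(H)] $\cM$ satisfies AB4 and AB4$^*$ and has enough projectives and injectives.
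\end{itemize}
Under (H), Holm and J{\o}rgensen \cite[Thm.~7.4]{HJ} show that a cotorsion pair $(\cA,\cB)$ in $\cM$ gives rise, for any $Q$, to cotorsion pairs
\[
(\Phi(\cA),\Phi(\cA)^\perp)\qquad\text{and}\qquad({}^\perp\Rep(Q,\cB),\Rep(Q,\cB))
\]
and to two dual ones. Their main result, \cite[Thm.~A]{HJ}, is that the displayed pairs coincide if $Q$ is left rooted, that is, has no infinite path $\cdots\to\bullet\to\bullet$. They ask in \cite[Question~7.7]{HJ} whether the four pairs are complete whenever $(\cA,\cB)$ is. The following is known.
\begin{itemize}
\item Odaba\c{s}{\i} \cite{Od} (2019) proves that $(\Phi(\cA),\Phi(\cA)^\perp)$ is complete if $(\cA,\cB)$ is complete and hereditary and $Q$ is left rooted. For module categories, the same paper also treats one non-rooted quiver, the doubly infinite line $A_\infty^\infty$.
\item Di, Li, Liang, and Xu \cite[Thm.~A]{DLLX} (2021) remove the hereditary assumption for left rooted quivers.
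\item Argud\'{\i}n-Monroy and Mendoza \cite{AM} (2023) replace (H) by weaker conditions which depend on cardinal invariants of $Q$.
\end{itemize}
There are related lifting theorems for Reedy categories \cite{DLL} and for extensions of abelian categories \cite{CQY,LG}.

The relevant class of quivers turns out to be the following. Call a nonempty set $\Sigma$ of vertices \emph{crowded} if each of its elements can be reached by a path, possibly trivial, from a vertex which receives infinitely many arrows from $\Sigma$. Call $Q$ \emph{left quasi-rooted} if it has no crowded set. Left rooted quivers have this property. So do all quivers in which each vertex receives only finitely many arrows, in particular $A_\infty^\infty$ and all finite quivers. In the next result, $\Delta(\cB)$ denotes the class of representations with values in $\cB$ on which all arrows act as zero.

\begin{thmA}
Let $Q$ be a left quasi-rooted quiver and let $\cM$ be a complete and cocomplete abelian category with enough injectives. If $(\cA,\cB)$ is a complete hereditary cotorsion pair in $\cM$, then $(\Phi(\cA),\Phi(\cA)^\perp)$ is a complete hereditary cotorsion pair in $\Rep(Q,\cM)$. The class $\Phi(\cA)^\perp$ consists of the direct summands of those $Y$ that fit into an exact sequence $0\to K\to Y\to I\to 0$ where $I$ is injective and $K$ has a $\Delta(\cB)$-cofiltration.
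\end{thmA}

The next two results show that the assumption on $Q$ is optimal, that heredity cannot be dropped for any quiver which is not left rooted, and that the other induced pair behaves differently.

\begin{thmB}
There are an abelian category $\cM$ satisfying \textup{(H)} and a complete hereditary cotorsion pair $(\cA,\cB)$ in $\cM$ such that, for every quiver $Q$:
\begin{itemize}
\item[(a)] $({}^\perp\Rep(Q,\cB),\Rep(Q,\cB))$ is complete if and only if $Q$ is left rooted.
\item[(b)] $(\Phi(\cA),\Phi(\cA)^\perp)$ is complete if and only if $Q$ is left quasi-rooted.
\end{itemize}
\end{thmB}

\begin{thmC}
There are an abelian category $\cM$ satisfying \textup{(H)} and a complete cotorsion pair $(\cA,\cB)$ in $\cM$ such that, for every quiver $Q$, the class $\Phi(\cA)$ is precovering if and only if $Q$ is left rooted.
\end{thmC}

Call $Q$ \emph{right quasi-rooted} if $Q^\op$ is left quasi-rooted. The theorems above, their duals, and the known left rooted case give a full answer to \cite[Question~7.7]{HJ}. The table lists the necessary and sufficient condition on $Q$ for an induced pair to be complete for all $\cM$ satisfying (H) and all $(\cA,\cB)$ of the indicated kind.
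\[
\begin{array}{c|c|c}
\text{Induced pair} & (\cA,\cB)\text{ complete hereditary} & (\cA,\cB)\text{ complete}\\ \hline
(\Phi(\cA),\Phi(\cA)^\perp) & \text{left quasi-rooted} & \text{left rooted}\\
({}^\perp\Rep(Q,\cB),\Rep(Q,\cB)) & \text{left rooted} & \text{left rooted}\\
({}^\perp\Psi(\cB),\Psi(\cB)) & \text{right quasi-rooted} & \text{right rooted}\\
(\Rep(Q,\cA),\Rep(Q,\cA)^\perp) & \text{right rooted} & \text{right rooted}
\end{array}
\]
In particular, the question has a negative answer already for a single loop. No set-theoretic assumptions beyond ZFC are used. The categories in Theorems B and C are constructed for the purpose, and we do not decide whether such examples exist among module categories.

The paper is organized as follows. Sects.~\ref{sec:quivers} and~\ref{sec:cot} fix terminology and recall what we need from \cite{HJ}. The positive results are obtained in Sect.~\ref{sec:pos}. In Sect.~\ref{sec:hull} we turn a preenveloping class in an additive category into complete cotorsion pairs in categories that satisfy (H). Sects.~\ref{sec:her} and~\ref{sec:nonher} apply this to two specific classes. Theorems A, B, and C are deduced in Sect.~\ref{sec:main}.

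\section{Quivers}\label{sec:quivers}

\begin{ipg}
A quiver $Q$ has vertex set $Q_0$, and both $Q_0$ and the set of arrows may be infinite. An arrow or a path $p$ has source $s(p)$ and target $t(p)$, and paths are composed from right to left. For $M\in\cM$, the stalk representation $\sfs_i(M)$ has $M$ at $i$, has $0$ at the other vertices, and all arrows act on it as zero. When $\cM$ is cocomplete, $\sff_i$ denotes the left adjoint of evaluation at $i$; the value of $\sff_i(M)$ at $j$ is a coproduct of copies of $M$ indexed by the paths from $i$ to $j$, see \cite[Thm.~3.7]{HJ}.
\end{ipg}

\begin{dfn}
A nonempty set $\Sigma\subseteq Q_0$ is \emph{crowded} if for every $i\in\Sigma$ there are a path $q$, possibly trivial, with $t(q)=i$ and infinitely many arrows $a$ with $t(a)=s(q)$ and $s(a)\in\Sigma$. The quiver is \emph{left quasi-rooted} if no subset of $Q_0$ is crowded.
\end{dfn}

Crowded sets are analogous to the superperfect trees of Kechris \cite{Ke}. A crowded set produces both an infinite path $\cdots\to\bullet\to\bullet$ and a vertex which receives infinitely many arrows. This justifies the examples given in the Introduction.

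\begin{exa}
Take a vertex with one loop, and attach to it one arrow from each of infinitely many new vertices. The resulting quiver is left quasi-rooted, although it is not left rooted and has a vertex which receives infinitely many arrows. A vertex with infinitely many loops is not left quasi-rooted.
\end{exa}

\begin{lem}\label{lem:layers}
If $Q$ is left quasi-rooted, then $Q_0$ has a partition $\{L_\alpha\}_{\alpha<\lambda}$, indexed by an ordinal, such that there are no arrows from $L_\beta$ to $L_\alpha$ for $\alpha<\beta$, and each vertex in $L_\alpha$ receives only finitely many arrows from $L_\alpha$. If $Q$ is left rooted, one can arrange that there are no arrows from $L_\alpha$ to $L_\alpha$.
\end{lem}

\begin{proof}
Suppose that $L_\beta$ is defined for $\beta<\alpha$ and that $\Sigma=Q_0\smallsetminus\bigcup_{\beta<\alpha}L_\beta$ is nonempty. Let $L_\alpha$ consist of those $i\in\Sigma$ for which no vertex with a path to $i$ receives infinitely many arrows from $\Sigma$. It is nonempty because $\Sigma$ is not crowded. An arrow from $\Sigma$ to $L_\alpha$ starts in $L_\alpha$, and each vertex in $L_\alpha$ receives only finitely many such arrows. In the left rooted case, let $L_\alpha$ instead be the nonempty set of vertices in $\Sigma$ that receive no arrow from $\Sigma$.
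\end{proof}

\begin{lem}\label{lem:cocycle}
Let $Y,Z\in\Rep(Q,\cM)$ satisfy $\Ext^1(Y,Z)=0$. For every family of morphisms $\xi_a\colon Y(s(a))\to Z(t(a))$ indexed by the arrows, there are morphisms $h_j\colon Y(j)\to Z(j)$ such that $h_{t(a)}Y(a)-Z(a)h_{s(a)}=\xi_a$ for all $a$.
\end{lem}

\begin{proof}
The objects $Z(j)\oplus Y(j)$ and the matrices $\left(\begin{smallmatrix}Z(a)&\xi_a\\0&Y(a)\end{smallmatrix}\right)$ define an extension of $Y$ by $Z$. A section has components $\left(\begin{smallmatrix}h_j\\1\end{smallmatrix}\right)$, and these $h_j$ solve the equations.
\end{proof}

\section{Cotorsion pairs}\label{sec:cot}

\begin{ipg}\label{salce}
Perpendicular classes are taken with respect to the Yoneda $\Ext^1$. Let $(\cA,\cB)$ be a cotorsion pair. A \emph{special precover} of $M$ is an exact sequence $0\to B\to A\to M\to0$ with $A\in\cA$ and $B\in\cB$. \emph{Special preenvelopes} are defined dually, and the pair is \emph{complete} if every object has both.

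Suppose that there are enough injectives and that every object has a special precover. Then the pair is complete by Salce's argument: embed $M$ in an injective object $I$ and pull a special precover $0\to B\to A\to I/M\to 0$ back to $I$. This gives exact sequences
\begin{equation}\label{eq:salce}
0\to M\to B'\to A\to 0\qquad\text{and}\qquad 0\to B\to B'\to I\to 0 .
\end{equation}
If $M\in\cB$, then the first one splits.
\end{ipg}

\begin{ipg}\label{hereditary}
The pair is \emph{hereditary} if $\Ext^n(\cA,\cB)=0$ for all $n\geqslant1$. A complete cotorsion pair is hereditary if and only if $\cA$ is closed under kernels of epimorphisms. One direction follows from the long exact sequence. For the other, note that a class in $\Ext^n(A,B)$ vanishes after pullback along some epimorphism $A'\to A$ with $A'\in\cA$, and use induction on $n$.
\end{ipg}

The next lemma is due to Hovey \cite{Ho}.

\begin{lem}\label{lem:factor}
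If $(\cA,\cB)$ is complete, then every morphism $C\to M$ is a monomorphism with cokernel in $\cA$ followed by an epimorphism with kernel in $\cB$.
\end{lem}

\begin{proof}
Embed $C$ in some $B\in\cB$. Pull a special precover of the cokernel of the monomorphism $C\to M\oplus B$ back to $M\oplus B$, and then project to $M$.
\end{proof}

\begin{ipg}\label{trlifaj}
A \emph{$\cC$-cofiltration} of $K$ is an inverse system $\{K^\beta\}_{\beta\leqslant\mu}$ in which all morphisms are epic, $K^0=0$, $K^\mu=K$, the term at each limit ordinal is the limit of the preceding ones, and $\Ker(K^{\beta+1}\to K^\beta)\in\cC$ for $\beta<\mu$. In a complete abelian category, a right perpendicular class $\cX^\perp$ is closed under products, and it contains every object with an $\cX^\perp$-cofiltration \cite[Lem.~6.8]{HJ}.
\end{ipg}

\begin{ipg}\label{facts}
Let $(\cA,\cB)$ be a cotorsion pair in a complete and cocomplete abelian category $\cM$ with enough injectives. Such a category satisfies AB4, and $\Rep(Q,\cM)$ has enough injectives \cite[Cor.~3.10]{HJ}. By \cite[Prop.~7.3]{HJ},
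\[
\Phi(\cA)={}^\perp\{\sfs_i(B)\mid B\in\cB,\ i\in Q_0\},\qquad
\Rep(Q,\cB)=\{\sff_i(A)\mid A\in\cA,\ i\in Q_0\}^\perp .
\]
Hence $(\Phi(\cA),\Phi(\cA)^\perp)$ and $({}^\perp\Rep(Q,\cB),\Rep(Q,\cB))$ are cotorsion pairs. The objects of $\Delta(\cB)$ are products of stalk representations, so
\[
\Delta(\cB)\subseteq\Phi(\cA)^\perp\subseteq\Rep(Q,\cB).
\]
If (H) holds and $Q$ is left rooted, the second inclusion is an equality \cite[Thm.~7.9]{HJ}.
\end{ipg}

\section{Special precovers of quiver representations}\label{sec:pos}

In this section, $\cM$ is a complete and cocomplete abelian category with enough injectives, and $(\cA,\cB)$ is a complete cotorsion pair in $\cM$.

Lifting extensions by means of the vanishing of $\Ext^2$ and then passing to an inverse limit is a method used by Yang and Ding \cite{YD} for complexes and by Odaba\c{s}{\i} \cite{Od} for quivers. To deal with cycles, we correct all vertices of a layer $L_\alpha$ at the same time, and we repeat this infinitely often while keeping the cokernels fixed.

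\begin{lem}\label{lem:tower}
Let $L\subseteq Q_0$ be a set such that each of its vertices receives only finitely many arrows from $L$. Assume that $(\cA,\cB)$ is hereditary or that there are no arrows from $L$ to $L$. For every representation $X$ there are morphisms $g_n\colon X_n\to X_{n-1}$, for $n\geqslant1$, with $X_0=X$, such that the following hold for $X_\omega=\varprojlim X_n$.
\begin{itemize}
\item[(a)] Each $g_n$ is epic with kernel in $\Delta(\cB)$, and it is the identity outside $L$.
\item[(b)] Each projection $X_\omega\to X_n$ is epic.
\item[(c)] For $i\in L$, the morphism $\varphi_i^{X_\omega}$ is monic with cokernel in $\cA$.
\end{itemize}
\end{lem}

\begin{proof}
Write $S_i(Y)=\bigoplus_{t(a)=i}Y(s(a))$, with injections $\varepsilon_a$. Suppose that $X_{n-1}$ is given, together with a factorization
\begin{equation}\label{eq:fact}
\varphi_i^{X_{n-1}}\colon\ S_i(X_{n-1})\xrightarrow{\ u_n^i\ }X_n(i)\xrightarrow{\ g_n(i)\ }X_{n-1}(i)
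\end{equation}
for each $i\in L$, in which $u_n^i$ is monic with cokernel $A_i\in\cA$ and $g_n(i)$ is epic with kernel in $\cB$. For $j\notin L$ put $X_n(j)=X_{n-1}(j)$ and $g_n(j)=1$. For an arrow $a\colon j\to i$ put
\[
X_n(a)=\begin{cases}u_n^i\,\varepsilon_a\,g_n(j)&\text{if } i\in L,\\ X_{n-1}(a)\,g_n(j)&\text{if } i\notin L.\end{cases}
\]
Then $g_n\colon X_n\to X_{n-1}$ is a morphism of representations. Since $X_n(a)$ factors through $g_n(j)$, all arrows act as zero on $\Ker g_n$. Thus (a) holds for $g_n$, and
\begin{equation}\label{eq:phi}
\varphi_i^{X_n}=u_n^i\,S_i(g_n)\qquad(i\in L).
\end{equation}

For $n=1$, Lemma~\ref{lem:factor} provides the factorizations \eqref{eq:fact}. We pass from $n$ to $n+1$ without changing $A_i$. The morphism $S_i(g_n)$ is the direct sum of an identity and finitely many morphisms $g_n(j)$ with $j\in L$. It is therefore epic with kernel $B\in\cB$. We have $\Ext^2(A_i,B)=0$, either by heredity or because $B=0$. Hence $\Ext^1(A_i,S_i(X_n))\to\Ext^1(A_i,S_i(X_{n-1}))$ is surjective, and we get a commutative diagram with exact rows:
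\[
\xymatrix@C=2.6pc{
0\ar[r]&S_i(X_n)\ar[r]^-{u_{n+1}^i}\ar[d]_{S_i(g_n)}&X_{n+1}(i)\ar[r]\ar[d]^{g_{n+1}(i)}&A_i\ar[r]\ar@{=}[d]&0\\
0\ar[r]&S_i(X_{n-1})\ar[r]^-{u_n^i}&X_n(i)\ar[r]&A_i\ar[r]&0.}
\]
By the Snake Lemma, $g_{n+1}(i)$ is epic with kernel $B$. By \eqref{eq:phi}, we have $g_{n+1}(i)u_{n+1}^i=\varphi_i^{X_n}$. This is the factorization required for the next step.

For (b), choose an epimorphism $A\to X_n(j)$ with $A\in\cA$. It lifts successively through $g_{n+1}(j),g_{n+2}(j),\dots$, as their kernels are in $\cB$. So it factors through $X_\omega(j)$.

For (c), note that the tower is constant in all but finitely many summands of $S_i$, whence $S_i(X_\omega)=\varprojlim S_i(X_n)$. The limit of the rows above is thus an exact sequence $0\to S_i(X_\omega)\to X_\omega(i)\to A_i$. Its first morphism is $\varphi_i^{X_\omega}$ by \eqref{eq:phi}, and its last morphism is epic by (b).
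\end{proof}

The left rooted case of the next theorem is contained in \cite[Thm.~A]{DLLX} and its proof; we include it because the argument is the same.

\begin{thm}\label{thm:pos}
Assume that $Q$ is left rooted, or that $Q$ is left quasi-rooted and $(\cA,\cB)$ is hereditary. Every representation $X$ fits into an exact sequence $0\to K\to Y\to X\to0$ where $Y\in\Phi(\cA)$ and $K$ has a $\Delta(\cB)$-cofiltration. The cotorsion pair $(\Phi(\cA),\Phi(\cA)^\perp)$ is complete.
\end{thm}

\begin{proof}
Take $\{L_\alpha\}_{\alpha<\lambda}$ as in Lemma~\ref{lem:layers}. Define an inverse system $\{X^\beta\}_{\beta\leqslant\omega\lambda}$ as follows. Put $X^0=X$, let $\{X^{\omega\alpha+n}\}_{n<\omega}$ be the tower obtained by applying Lemma~\ref{lem:tower} to $X^{\omega\alpha}$ and $L_\alpha$, and take limits at limit ordinals.

At a vertex $i\in L_\alpha$, the system is constant for $\beta\leqslant\omega\alpha$ and for $\beta\geqslant\omega(\alpha+1)$. Hence all its morphisms are epic by Lemma~\ref{lem:tower}(a,b). The arrows ending in $i$ start in layers $L_\gamma$ with $\gamma\leqslant\alpha$, so $\varphi_i$ does not change after stage $\omega(\alpha+1)$ either. By Lemma~\ref{lem:tower}(c), the representation $Y=X^{\omega\lambda}$ is in $\Phi(\cA)$.

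The kernels of the morphisms $X^\beta\to X$ form a $\Delta(\cB)$-cofiltration of $K=\Ker(Y\to X)$. Thus $K\in\Phi(\cA)^\perp$ by \ref{trlifaj} and \ref{facts}, and completeness follows from \ref{salce}.
\end{proof}

For the other induced pair we record a sufficient condition which involves only $(\cA,\cB)$. It holds, for example, when $\cA$ is the class of Gorenstein projective modules and the pair is complete, since $\cA\cap\cB$ then consists of the projective modules.

\begin{prp}
If $\cA\cap\cB$ is closed under coproducts, then the cotorsion pair $({}^\perp\Rep(Q,\cB),\Rep(Q,\cB))$ is complete for every quiver $Q$.
\end{prp}

\begin{proof}
Given $X$, choose a special precover at each vertex and lift the arrows. This yields an epimorphism $A\to X$ with $A\in\Rep(Q,\cA)$ and with kernel in $\Rep(Q,\cB)$. There is a standard exact sequence, see \cite[Sect.~3]{AM},
\[
\textstyle 0\to\bigoplus_a\sff_{t(a)}(A(s(a)))\to\bigoplus_i\sff_i(A(i))\to A\to0 .
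\]
Choose special preenvelopes $0\to A(s(a))\to W_a\to A_a\to0$. Then $W_a\in\cA\cap\cB$, so $Z=\bigoplus_a\sff_{t(a)}(W_a)$ is in $\Rep(Q,\cB)$. Pushout to $Z$ gives an exact sequence $0\to Z\to P\to A\to0$, where $P$ is an extension of $\bigoplus_a\sff_{t(a)}(A_a)$ by $\bigoplus_i\sff_i(A(i))$. Hence $P\in{}^\perp\Rep(Q,\cB)$, and $P\to X$ is a special precover. Now apply \ref{salce}.
\end{proof}

\section{Cotorsion pairs from preenveloping classes}\label{sec:hull}

In this section, $\cD$ is a complete and cocomplete additive category and $\cW$ is a \emph{preenveloping} class in $\cD$. This means that every object $D$ admits a morphism to an object of $\cW$ through which all morphisms from $D$ to objects of $\cW$ factor.

We first embed $\cD$ in a category satisfying (H). The construction is the free abelian category of Freyd \cite{Fr} and Adelman \cite{Ad}; see also \cite{Be}. The description of its injective objects goes back to Auslander \cite{Au} and Gentle \cite{Ge}. We verify the properties that we need.

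\begin{prp}\label{prp:hull}
There is an abelian category $\cN$ which satisfies \textup{(H)} and contains $\cD$ as a full additive subcategory, such that:
\begin{itemize}
\item[(a)] Every object of $\cD$ is injective in $\cN$.
\item[(b)] Every injective object of $\cN$ is a quotient of an object of $\cD$.
\item[(c)] The class $\cD$, and hence also $\cW$, is preenveloping in $\cN$.
\end{itemize}
\end{prp}

\begin{proof}
For an additive category $\mathcal E$ with kernels, let $\fp\mathcal E$ be the category of cokernels of morphisms between the representable functors $\sfy E=\Hom(-,E)$. It is abelian with objectwise exactness, and the representable functors provide enough projectives \cite{Fr}. If $\mathcal E$ has products, then objectwise products of finitely presented functors are finitely presented. If $\mathcal E$ has coproducts, then every $F\in\fp\mathcal E$ turns them into products. So $\sfy$ preserves coproducts, and coproducts in $\fp\mathcal E$ can be computed on presentations.

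Thus $\cC=(\fp(\cD^\op))^\op$ is a complete and cocomplete abelian category. It contains $\cD$ as a full subcategory of injective objects, and each of its objects embeds in an object of $\cD$. Put $\cN=\fp\cC$ and identify $\cD$ with $\sfy\cD$. Then $\cN$ is complete and cocomplete and has enough projectives. Every $F\in\cN$ is the cokernel of $\sfy g$ for some $g\colon C_1\to C_0$ in $\cC$, and it has the projective resolution $0\to\sfy(\Ker g)\to\sfy C_1\to\sfy C_0$.

We claim that $J=\Coker(\sfy D_1\to\sfy D_0)$ is injective for every morphism $D_1\to D_0$ in $\cD$. The functors $\sfy D_0$ and $\sfy D_1$ are exact, so $J\colon\cC^\op\to\mathrm{Ab}$ is right exact. Hence $J(C_0)\to J(\Img g)$ is surjective and $J(\Img g)\to J(C_1)\to J(\Ker g)$ is exact. It follows that $\Ext^1(F,J)=0$. This proves the claim, and the case $D_1=0$ is (a).

Next, embed $C_1$ in some $D_1\in\cD$, and embed the pushout of $D_1\leftarrow C_1\to C_0$ in some $D_0\in\cD$. The square formed by $C_1,C_0,D_1,D_0$ is cartesian, and it stays so under $\sfy$. It therefore induces a monomorphism $F\to\Coker(\sfy D_1\to\sfy D_0)$. So $\cN$ has enough injectives, and (b) holds. Enough injectives imply AB4, and enough projectives imply AB4$^*$.

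Finally, $\Hom_\cN(F,\sfy D)=\Hom_\cC(\Coker g,D)$ for $D\in\cD$. An embedding of $\Coker g$ in an object of $\cD$ thus gives a $\cD$-preenvelope of $F$.
\end{proof}

\begin{ipg}\label{models}
Put $\cT=\{T\in\cN\mid\Hom(T,W)=0\text{ for all }W\in\cW\}$. This class is closed under quotients and coproducts. Since $\cW$ consists of injective objects, it is also closed under subobjects.

For $\ell\in\{1,2\}$, let $\cM_\ell$ be the category of chain complexes $C_\ell\to\cdots\to C_0$ in $\cN$. Limits and colimits are computed degreewise, and the functors $C\mapsto C_n$ have left and right adjoints, so $\cM_\ell$ inherits (H) from $\cN$. Write $N[n]$ for the complex with $N$ in degree $n$ and zero elsewhere. Put
\[
\cA_\ell=\{C\in\cM_\ell\mid H_1(C)\in\cT\}\qquad\text{and}\qquad\cB_\ell=\cA_\ell^\perp .
\]
\end{ipg}

\begin{prp}\label{prp:models}
The pair $(\cA_\ell,\cB_\ell)$ is a complete cotorsion pair in $\cM_\ell$, and $W[0]\in\cA_\ell\cap\cB_\ell$ for $W\in\cW$. Every object has a special precover whose kernel is of this form. The pair $(\cA_1,\cB_1)$ is hereditary.
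\end{prp}

\begin{proof}
As $W\in\cW$ is injective in $\cN$, every extension of $C$ by $W[0]$ splits degreewise, and
\[
\Ext^1(C,W[0])\cong H^1\Hom(C,W)\cong\Hom(H_1(C),W).
\]
So $\cA_\ell={}^\perp\{W[0]\mid W\in\cW\}$. It follows that we have a cotorsion pair and that $W[0]\in\cA_\ell\cap\cB_\ell$.

Given $C$, let $w\colon C_1/\Img d_2\to W$ be a $\cW$-preenvelope, where $d_2=0$ if $\ell=1$. Form $C'$ by replacing $C_0$ with $C_0\oplus W$ and using $w$ as the new component of $d_1$. There is an exact sequence $0\to W[0]\to C'\to C\to0$. A morphism from $H_1(C')\subseteq\Ker w$ to an object of $\cW$ extends to $C_1/\Img d_2$, hence factors through $w$, hence is zero. Thus $C'\in\cA_\ell$, and the pair is complete by \ref{salce}.

For $\ell=1$ we have $H_1(C)=\Ker d_1$, so $\cA_1$ is closed under subobjects and \ref{hereditary} applies.
\end{proof}

The next lemma lets us transport statements about $\cB_1$ back to $\cD$.

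\begin{lem}\label{lem:bar}
For $B\in\cB_1$ there are an object $\overline B\in\cD$ and isomorphisms
\[
\Hom_{\cM_1}(B,D[0])\cong\Hom_\cD(\overline B,D),
\]
natural in $D\in\cD$. The object $\overline B$ is a direct summand of the cokernel, formed in $\cD$, of a morphism whose target is in $\cW$.
\end{lem}

\begin{proof}
Embed $B$ in an injective object $I=(J_1\oplus J_0\to J_0)$, where $J_0,J_1$ are injective in $\cN$ and the differential is the projection. By \eqref{eq:salce} and Proposition~\ref{prp:models}, $B$ is a direct summand of an extension $B'$ of $I$ by some $W[0]$. This extension splits degreewise, so $H_0(B')$ is the cokernel in $\cN$ of a morphism $J_1\to W$. By Proposition~\ref{prp:hull}(b), it is also the cokernel in $\cN$ of a morphism $u\colon D_0\to W$ with $D_0\in\cD$. The functor $D\mapsto\Hom(B',D[0])=\Hom(H_0(B'),D)$ is therefore represented by the cokernel of $u$ in $\cD$. Idempotents split in $\cD$, so the assertion follows.
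\end{proof}

By Yoneda's Lemma, $\overline B$ is functorial in $B$, and $\overline{W[0]}=W$ for $W\in\cW$.

\section{A hereditary example}\label{sec:her}

We construct a class $\cW$ for which preenveloping an infinite coproduct strictly increases a cardinal invariant. Completeness of the induced pairs would force a fixed point for this operation.

\begin{ipg}
Fix a field $k$, and write $(-)^*$ for the $k$-dual. For a $k[x]$-module $V$ let $\widehat V=\varprojlim V/x^nV$. Regard $F(V)=\Coker(V\to\widehat V)$ as a vector space only, and put
\[
G(V)=F(V)^{**}[[x]].
\]
Then $G$ is an additive endofunctor of the category of $k[x]$-modules. It preserves surjections because completion does. Since $N[[x]]$ is $x$-adically complete for every vector space $N$, we have $GG=0$.

In this section, $\cD$ is the following category. An object $Y$ consists of $k[x]$-modules $Y_0,Y_1$ and homomorphisms
\[
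Y_0\xleftarrow{\ \iota_Y\ }Y_1\xrightarrow{\ \rho_Y\ }G(Y_0).
\]
A morphism $f\colon Y\to Z$ is a pair $(f_0,f_1)$ with $\iota_Zf_1=f_0\iota_Y$ and $\rho_Zf_1=G(f_0)\rho_Y$. This category is additive, and it has colimits, computed componentwise. It also has limits. Indeed, put $H(V)=V\oplus G(V)$. The limit of a diagram $\{Y^j\}$ has $Y_0=\lim Y_0^j$, and $Y_1$ is the pullback of $\lim Y_1^j\to\lim H(Y_0^j)\leftarrow H(Y_0)$.

Let $\cW$ be the class of objects $W$ for which $\rho_W$ is a split epimorphism. For $Y\in\cD$ define $EY\in\cW$ by
\[
(EY)_0=Y_0\oplus G(Y_0),\quad (EY)_1=Y_1\oplus G(Y_0),\quad
\iota_{EY}=\iota_Y\oplus1,\quad\rho_{EY}=(\rho_Y\ \ 1).
\]
Here $G((EY)_0)$ is identified with $G(Y_0)$ by means of $GG=0$. The rule $(Ef)_m=f_m\oplus G(f_0)$ makes $E$ a functor, and the inclusions define a natural morphism $Y\to EY$. It is a $\cW$-preenvelope. For if $f\colon Y\to W$ is a morphism and $\sigma$ is a section of $\rho_W$, then $f$ extends to $EY$ with components $(f_0\ \ \iota_W\sigma G(f_0))$ and $(f_1\ \ \sigma G(f_0))$.

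Thus Sect.~\ref{sec:hull} applies. We measure the size of $Y\in\cD$ by the cardinal
\[
\delta(Y)=\min_{m\geqslant0}\ \dim_k\,x^mY_0/x^{m+1}Y_0 .
\]
\end{ipg}

The proof of the next lemma combines a gliding hump argument with the fact that $\dim T^{**}>\dim T$ for every infinite-dimensional vector space $T$.

\begin{lem}\label{lem:growth}
Let $\kappa$ be an uncountable cardinal, let $K^1,K^2,\ldots\in\cD$ satisfy $\delta(K^n)\geqslant\kappa$, and put $K=\bigoplus_nK^n$. Let $h\colon Y\to EK$ be a morphism in $\cD$. Assume that $\rho_Y$ is surjective, and that each component $r_n\colon Y_0\to K_0^n$ of $h_0$ is surjective. Then $\delta(Y)>\kappa$.
\end{lem}

\begin{proof}
Write $h_0=(r,w)\colon Y_0\to K_0\oplus G(K_0)$ and $h_1=(r',w')\colon Y_1\to K_1\oplus G(K_0)$. As $h$ is a morphism, we have $w'=w\iota_Y$ and
\begin{equation}\label{eq:h}
G(r)\rho_Y=\rho_Kr'+w\iota_Y .
\end{equation}
Let $N$ be the quotient of $\widehat{K_0}$ by the sum of its submodules $\widehat{K_0^n}$. Let $\pi\colon F(K_0)\to N$ be the canonical map, and let $T\subseteq N$ be the image of $\pi F(r)$.

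\emph{Step 1: $\delta(Y)\geqslant\dim T^{**}$.} The map $\widetilde\pi=\pi^{**}[[x]]\colon G(K_0)\to N^{**}[[x]]$ vanishes on each $G(K_0^n)$, so $\widetilde\pi\rho_K=0$. By \eqref{eq:h} we get $\widetilde\pi G(r)\rho_Y=\widetilde\pi w\iota_Y$. The left-hand side has image $T^{**}[[x]]$, which is a direct summand of $N^{**}[[x]]$. Composing $\widetilde\pi w$ with a projection therefore gives a surjection $Y_0\to T^{**}[[x]]$, and the inequality follows.

\emph{Step 2: $\dim T\geqslant\kappa$.} It suffices to show $\dim T\geqslant\mu$ for every infinite successor cardinal $\mu\leqslant\kappa$. For each $n$, choose elements $v_{n,\xi}\in Y_0$, for $\xi<\mu$, such that the $x^nr_n(v_{n,\xi})$ are linearly independent modulo $x^{n+1}K_0^n$. Each $r(v_{n,\xi})$ has finite support, and $\mu$ is regular and uncountable. After passing to a subfamily of size $\mu$ and reindexing, we may thus assume that there is an integer $b(n)>n$ with $r_m(v_{n,\xi})=0$ for all $m\geqslant b(n)$ and all $\xi$. Put $n_1=1$ and $n_{l+1}=b(n_l)$, and define
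\[
\textstyle v_\xi=\sum_{l\geqslant1}x^{n_l}v_{n_l,\xi}\in\widehat{Y_0}.
\]
Let $v=\sum_\xi c_\xi v_\xi$ be a finite $k$-linear combination whose coefficients are not all zero. For each $l$,
\[
\textstyle\widehat{r_{n_l}}(v)\equiv\sum_\xi c_\xi\,x^{n_l}r_{n_l}(v_{n_l,\xi})\not\equiv0\pmod{x^{n_l+1}},
\]
since $r_{n_l}$ kills the earlier terms of the series and the later terms are divisible by $x^{n_l+1}$. So $\widehat r(v)$ has infinitely many nonzero components, and its class in $N$ is nonzero. The $v_\xi$ thus give $\mu$ linearly independent elements of $T$.

The two steps yield $\delta(Y)\geqslant\dim T^{**}>\dim T\geqslant\kappa$.
\end{proof}

\begin{prp}\label{prp:her}
Let $(\cA,\cB)=(\cA_1,\cB_1)$ be the cotorsion pair associated in \textup{\ref{models}} to the present $\cD$ and $\cW$.
\begin{itemize}
\item[(a)] If $Q$ is not left rooted, then $({}^\perp\Rep(Q,\cB),\Rep(Q,\cB))$ is not complete.
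\item[(b)] If $Q$ is not left quasi-rooted, then $(\Phi(\cA),\Phi(\cA)^\perp)$ is not complete.
\end{itemize}
\end{prp}

\begin{proof}
Let $(\cX,\cY)$ be the pair in question and suppose that it is complete. In both cases $\Delta(\cB)\subseteq\cY\subseteq\Rep(Q,\cB)$ by \ref{facts}.

Define $U\in\cD$ by $U_0=k^{(\aleph_1)}[[x]]$ and $U_1=0$. Then $G(U_0)=0$, so $U\in\cW$, and $\delta(U)=\aleph_1$. The representation with $U[0]$ at every vertex and with all arrows zero lies in $\cY$. Take a special precover of it. The middle term $Y$ lies in $\cX\cap\cY$. Each $Y(j)\to U[0]$ splits, since its kernel is in $\cB$ and $U[0]\in\cA$.

Applying Lemma~\ref{lem:bar} at each vertex gives $\overline Y\in\Rep(Q,\cD)$. The object $U$ is a direct summand of $\overline Y(j)$, so $\delta(\overline Y(j))$ is uncountable. Surjectivity of $\rho$ passes to direct summands, and it passes to cokernels because $G$ preserves surjections. Hence $\rho_{\overline Y(j)}$ is surjective. Lemmas~\ref{lem:cocycle} and~\ref{lem:bar} also give the following.
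\begin{itemize}
\item[$(*)$] Let $Z\in\Rep(Q,\cW)$ satisfy $Z[0]\in\cY$. For all morphisms $\xi_a\colon\overline Y(s(a))\to Z(t(a))$ there are $h_j\colon\overline Y(j)\to Z(j)$ with $h_{t(a)}\overline Y(a)-Z(a)h_{s(a)}=\xi_a$.
\end{itemize}

(a): Let $\Sigma$ be the nonempty set of vertices at which some infinite path ends. Choose $i\in\Sigma$ such that $\kappa=\delta(\overline Y(i))$ is minimal, and choose a path
\[
\cdots\xrightarrow{\ a_3\ }i_2\xrightarrow{\ a_2\ }i_1\xrightarrow{\ a_1\ }i .
\]
All $i_n$ are in $\Sigma$. Define $S\in\Rep(Q,\cD)$ by $S(j)=\bigoplus_p\overline Y(s(p))$, where $p$ runs through the nontrivial paths ending in $j$, and where $S(a)$ maps the summand $p$ identically to the summand $ap$. Apply $(*)$ to $Z=E\circ S$, with $\xi_a$ the inclusion of the summand $a$ followed by $S(t(a))\to ES(t(a))$.

For a nontrivial path $p$, let $r_p\colon\overline Y(t(p))_0\to\overline Y(s(p))_0$ be the component of $(h_{t(p)})_0$ in the summand $p$ of $S(t(p))_0$. Reading the equation in $(*)$ in the summands $a$ and $ap$, we obtain
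\[
r_a\overline Y(a)_0=1\qquad\text{and}\qquad r_{ap}\overline Y(a)_0=r_p .
\]
By induction, $r_p\overline Y(p)_0=1$, so every $r_p$ is surjective. The paths $a_1\cdots a_n$ single out a direct summand $K=\bigoplus_{n\geqslant1}\overline Y(i_n)$ of $S(i)$. Lemma~\ref{lem:growth} applies to the composite $\overline Y(i)\to ES(i)\to EK$ and gives $\delta(\overline Y(i))>\kappa$, a contradiction.

(b): For a vertex $l$ and $W\in\cW$, we may apply $(*)$ to $Z=\sfs_l(W)$. It shows that for any morphisms $\xi_a\colon\overline Y(s(a))\to W$, indexed by the arrows ending in $l$, there is a morphism $h\colon\overline Y(l)\to W$ with $h\overline Y(a)=\xi_a$ for all these arrows.

Let $\Sigma$ be a crowded set, and choose $i\in\Sigma$ such that $\kappa=\delta(\overline Y(i))$ is minimal. There are a path $q$ ending in $i$ and distinct arrows $a_1,a_2,\ldots$ from $\Sigma$ to $s(q)$. Put $K=\bigoplus_n\overline Y(s(a_n))$. Use the preceding observation with $W=EK$, first at $s(q)$ and then along the arrows of $q$. We get $h\colon\overline Y(i)\to EK$ such that $h\overline Y(qa_n)$ is the canonical morphism $\overline Y(s(a_n))\to K\to EK$ for every $n$. The components $r_n$ of $h_0$ are then surjective, and Lemma~\ref{lem:growth} again gives the contradiction $\delta(\overline Y(i))>\kappa$.
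\end{proof}

\section{A non-hereditary example}\label{sec:nonher}

We begin with a necessary condition for $\Phi(\cA_2)$ to be precovering, valid for any $\cD$ and $\cW$ as in Sect.~\ref{sec:hull}. Call $K\in\Rep(Q,\cN)$ \emph{divisible} if $\Coker\varphi_j^K\in\cT$ for every vertex $j$. Quotients of divisible representations are divisible.

\begin{lem}\label{lem:largest}
If $\Phi(\cA_2)$ is precovering in $\Rep(Q,\cM_2)$, then every $Z\in\Rep(Q,\cN)$ has a largest divisible subrepresentation.
\end{lem}

\begin{proof}
Let $X\to Z[1]$ be a $\Phi(\cA_2)$-precover. The long exact homology sequence and AB4 show that $\Coker\varphi_j^{H_1(X)}$ embeds in $H_1(\Coker\varphi_j^X)\in\cT$. So $H_1(X)$ is divisible, and hence so is its image in $Z$.

Now let $K\subseteq Z$ be divisible. Choose a projective presentation $X_2'\to X_1'\to K\to0$ in $\Rep(Q,\cN)$, which exists by \cite[Cor.~3.10]{HJ}, and consider the complex $X'=(X_2'\to X_1'\to0)$. Projective representations lie in $\Phi(\cN)$ by \ref{facts}, so $\varphi_j^{X'}$ is monic. By right exactness, $H_1(\Coker\varphi_j^{X'})\cong\Coker\varphi_j^K\in\cT$. Thus $X'\in\Phi(\cA_2)$, and the evident morphism $X'\to Z[1]$ factors through $X$. Applying $H_1$ shows that $K$ is contained in the image of $H_1(X)\to Z$.
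\end{proof}

\begin{ipg}
For the rest of this section, $\cD$ is the following category. An object is an abelian group $M$ with subgroups $P_\alpha(M)$ and $R_\alpha(M)$, indexed by all ordinals, such that
\[
P_\alpha(M)\subseteq P_\beta(M)\subseteq R_\beta(M)\subseteq R_\alpha(M)\qquad(\alpha\leqslant\beta)
\]
and such that $P_\gamma(M)=R_\gamma(M)$ for some $\gamma$. Both chains are constant from $\gamma$ on, so an object is described by a set of data. Morphisms are the homomorphisms which preserve all these subgroups. Limits and colimits exist. They are formed in abelian groups, with the subgroups given by intersections of preimages and by sums of images, respectively.

For a subgroup $N\subseteq M$ put $\sat N=\{m\in M\mid 2^nm\in N\text{ for some }n\}$. Let $\cW$ be the class of objects in which
\[
\sat0\subseteq P_0,\qquad\sat P_\alpha\subseteq P_\beta\ \text{ for }\alpha<\beta,\qquad\sat R_\alpha=R_\alpha\ \text{ for all }\alpha .
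\]
It is closed under products. It is also preenveloping: a preenvelope of $M$ is the identity map to the same group with the subgroups $P'_\beta=P_\beta+\sat(\sum_{\alpha<\beta}P_\alpha)$ and $R'_\beta=\sat R_\beta$. Note that $P'_{\gamma+1}=R'_{\gamma+1}$ when $P_\gamma=R_\gamma$. Thus Sect.~\ref{sec:hull} applies.

Let $\ZZ_2$ be the compact group of $2$-adic integers. For an ordinal $\alpha$, define $T_\alpha\in\cW$ to be $\ZZ_2$ with $P_\beta=0$ for $\beta<\alpha$, with $P_\beta=\ZZ_2$ for $\beta\geqslant\alpha$, and with all $R_\beta$ equal to $\ZZ_2$.
\end{ipg}

\begin{lem}\label{lem:ultra}
Suppose given a subgroup $N_n(W)\subseteq W$ for all $n\geqslant0$ and $W\in\cW$. Assume that each $N_n$ is preserved by morphisms and commutes with products, and that $2w\in N_{n+1}(W)$ implies $w\in N_n(W)$. Then $1\in N_n(T_\alpha)$ for all $n$ and $\alpha$.
\end{lem}

\begin{proof}
The limit along an ultrafilter on a set $J$ is a homomorphism $\ZZ_2^J\to\ZZ_2$ which maps the constant family $1$ to $1$. For a nonprincipal ultrafilter on the positive integers, this homomorphism $u$ vanishes on $\prod_j2^j\ZZ_2$. We argue by induction on $\alpha$, for all $n$ at once.

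Regard $\ZZ/2^j$ as an object of $\cW$ in which all distinguished subgroups are the whole group. As $2^j\cdot1=0\in N_{n+j}(\ZZ/2^j)$, we have $1\in N_n(\ZZ/2^j)$. The morphism $\prod_j\ZZ/2^j\to T_0$ induced by $u$ shows that $1\in N_n(T_0)$.

Suppose that the claim holds for $\alpha$. Let $T_{\alpha,j}\in\cW$ be obtained from $T_\alpha$ by shrinking the single subgroup $P_\alpha$ to $2^j\ZZ_2$. Multiplication by $2^j$ is a morphism $T_\alpha\to T_{\alpha,j}$. Hence $2^j\in N_{n+j}(T_{\alpha,j})$, and so $1\in N_n(T_{\alpha,j})$. Since $u$ is a morphism $\prod_jT_{\alpha,j}\to T_{\alpha+1}$, the claim holds for $\alpha+1$.

For a limit ordinal $\lambda$, take an ultrafilter on $\lambda$ which contains all final segments. For $\beta<\lambda$, the elements of $P_\beta(\prod_{\alpha<\lambda}T_\alpha)$ vanish on a final segment. So the ultrafilter limit is a morphism $\prod_{\alpha<\lambda}T_\alpha\to T_\lambda$, and the claim holds for $\lambda$.
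\end{proof}

\begin{prp}\label{prp:nonher}
Let $\cA_2$ be the class associated in \textup{\ref{models}} to the present $\cD$ and $\cW$. If $Q$ is not left rooted, then $\Phi(\cA_2)$ is not precovering.
\end{prp}

\begin{proof}
Let $V\in\cD$ be $\ZZ$ with all distinguished subgroups zero, so that $\Hom(V,M)=M$ for $M\in\cD$. Let $V^\beta$ be $\ZZ$ with all $P_\alpha$ zero, with $R_\alpha=\ZZ$ for $\alpha\leqslant\beta$, and with $R_\alpha=0$ for $\alpha>\beta$. Then $\Hom(V^\beta,M)=R_\beta(M)$. The identity of $\ZZ$ is a morphism $V\to V^\beta$; let $K^\beta$ be its kernel in $\cN$. An object $W\in\cW$ is injective in $\cN$, so for $w\in W=\Hom(V,W)$ we have
\begin{equation}\label{eq:K}
w|_{K^\beta}=0\quad\Longleftrightarrow\quad w\in R_\beta(W).
\end{equation}
It follows that $K^\beta/2K^\beta\in\cT$. Indeed, a morphism $K^\beta\to W$ which is killed by $2$ extends to some $w\in W$ with $2w\in R_\beta(W)$. Then $w\in R_\beta(W)$, and the morphism is zero.

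Fix a path $\cdots\xrightarrow{a_2}i_1\xrightarrow{a_1}i_0$ in $Q$. For $M\in\cN$ define $M^\sharp\in\Rep(Q,\cN)$ as follows. The object $M^\sharp(j)$ is a coproduct of copies of $M$, one for each $n$ with $i_n=j$. An arrow $a$ maps the copy $n+1$ to the copy $n$ by multiplication by $2$ if $a=a_{n+1}$, and it is zero on all other copies. The cokernel of $\varphi_j^{M^\sharp}$ is a coproduct of copies of $M/2M$. Therefore each $(K^\beta)^\sharp$ is a divisible subrepresentation of $V^\sharp$.

Suppose that $\Phi(\cA_2)$ is precovering. By Lemma~\ref{lem:largest}, $V^\sharp$ has a largest divisible subrepresentation $K$. Let $\pi_n\colon K(i_n)\to V$ be the projection to the copy $n$, and put
\[
N_n(W)=\{w\in W=\Hom(V,W)\mid w\pi_n=0\}\qquad(W\in\cW).
\]
Choose a $\cW$-preenvelope $\Coker\pi_n\to M_n$, and let $m_n\in M_n$ correspond to the composite $V\to\Coker\pi_n\to M_n$. Then
\begin{equation}\label{eq:N}
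N_n(W)=\{f(m_n)\mid f\in\Hom_\cD(M_n,W)\}.
\end{equation}
Hence $N_n$ is preserved by morphisms and commutes with products.

Let $2w\in N_{n+1}(W)$. For an arrow $a$ ending in $i_n$, the composite $\pi_nK(a)$ is $2\pi_{n+1}$ if $a=a_{n+1}$, and it is zero otherwise. So $w\pi_n$ factors through $\Coker\varphi_{i_n}^K\in\cT$ and must vanish. Thus $w\in N_n(W)$, and Lemma~\ref{lem:ultra} applies.

On the other hand, $K$ contains every $(K^\beta)^\sharp$, so $\Img\pi_0$ contains every $K^\beta$. By \eqref{eq:K}, the element $m_0$ lies in $R_\beta(M_0)$ for all $\beta$, and hence in $P_\gamma(M_0)$ for some $\gamma$. By Lemma~\ref{lem:ultra} and \eqref{eq:N}, there is a morphism $M_0\to T_{\gamma+1}$ which maps $m_0$ to $1$. This is impossible since $P_\gamma(T_{\gamma+1})=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem A]
Completeness is part of Theorem~\ref{thm:pos}. By \ref{hereditary}, the class $\cA$ is closed under kernels of epimorphisms. AB4 and the Snake Lemma show that the same is true of $\Phi(\cA)$, so the induced pair is hereditary.

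The representations described in the theorem lie in $\Phi(\cA)^\perp$ by \ref{trlifaj} and \ref{facts}. Conversely, \eqref{eq:salce} applied to the special precovers from Theorem~\ref{thm:pos} shows that every object of $\Phi(\cA)^\perp$ is of this form.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $\cM_1$ and $(\cA_1,\cB_1)$ for the category $\cD$ and the class $\cW$ of Sect.~\ref{sec:her}. They have the required properties by \ref{models} and Proposition~\ref{prp:models}. The ``only if'' statements are Proposition~\ref{prp:her}. The ``if'' statements follow from Theorem~\ref{thm:pos}; for (a) we use that the two induced pairs coincide when $Q$ is left rooted, see \ref{facts}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $\cM_2$ and $(\cA_2,\cB_2)$ for the category $\cD$ and the class $\cW$ of Sect.~\ref{sec:nonher}, and apply Proposition~\ref{prp:models}, Theorem~\ref{thm:pos}, and Proposition~\ref{prp:nonher}.
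\end{proof}

The first two rows of the table in the Introduction follow from Theorem~\ref{thm:pos}, \ref{facts}, and Theorems B and C. Hypothesis (H) is self-dual and $\Rep(Q,\cM)^\op=\Rep(Q^\op,\cM^\op)$, so the last two rows follow from the first two.

\end{document}
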